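# Cutoff on all distance-regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that simple random walk has total variation cutoff on every sequence of distance-regular graphs with valency at least three and diameter $D\to\infty$. The cutoff time is given by one formula in the intersection numbers. The result holds in continuous and in discrete time, and in continuous time there is also separation cutoff. Previously, cutoff was known for explicit families or under spectral hypotheses. The main new estimate says that the mixing time is at least $\frac15\log D-O(1)$ relaxation times, which is the optimal order. We obtain it by applying Fill's intertwining of a birth-and-death chain with a pure-birth chain to the balls of the graph.

## 1. Introduction

Let $\Gamma$ be a finite connected graph with $n\ge2$ vertices and diameter $D$. It is *distance-regular* if there are numbers $b_i,c_i$ such that, whenever $\operatorname{dist}(x,y)=i$, the vertex $y$ has $b_i$ neighbours at distance $i+1$ from $x$ and $c_i$ neighbours at distance $i-1$ from $x$. The valency is $k=b_0$, and we put $a_i=k-b_i-c_i$. Every distance-transitive graph is distance-regular.

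Start simple random walk at a vertex $o$, either in discrete time or in continuous time with jump rate one. Let $d(t)$ be the total variation distance between its law at time $t$ and the uniform law. For the discrete-time walk on a bipartite graph we use, as usual, the uniform law on the colour class occupied at time $t$. In continuous time we also consider the separation distance
$$\operatorname{sep}(t)=\max_x\bigl(1-n\,\mathbf P(X_t=x)\bigr).$$
Neither distance depends on $o$. A sequence of walks has *cutoff* at times $t^{(N)}$ if, for every $\varepsilon\in(0,1)$, the distance tends to $1$ at time $(1-\varepsilon)t^{(N)}$ and to $0$ at time $(1+\varepsilon)t^{(N)}$.

We determine which sequences of distance-regular graphs have cutoff.

### Previous results

Cutoff has been proved family by family. The cases treated include hypercubes (Aldous [1]), Johnson graphs (Diaconis and Shahshahani [11]) and Grassmann graphs (D'Aristotile [6]). Belsley [3] studied the then known families systematically and proved cutoff at time $\sim D$ for the $q$-families. Hora [16] gave a criterion for cutoff under hypotheses on the spectral data.

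Let $A$ be the adjacency matrix, and let $0=\lambda_0<\lambda_1<\dots<\lambda_D$ be the distinct eigenvalues of $I-A/k$. Diaconis and Saloff-Coste [10, Theorem 5.1 and §7] proved that separation cutoff holds in continuous time if and only if
$$\sum_{j=1}^D\lambda_1/\lambda_j\longrightarrow\infty. \tag{1}$$
Ding, Lubetzky and Peres [12] proved the corresponding criterion in total variation for lazy and continuous-time birth-and-death chains: the product of the spectral gap and the mixing time must diverge.

These criteria leave open whether the condition holds for an arbitrary distance-regular graph. In [10] it is checked on known families, with the remark that the list of families is conjectured to be complete. That classification problem is open; see [7]. Markowsky's survey [18], comparing the cutoff times $D$ and $D\log D$ of different families, remarks that "no general result encompassing all distance-regular graphs seems possible."

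### Results

Write $\lambda=\lambda_1$. Let $\pi_i$ be the proportion of vertices at distance $i$ from $o$, and set
$$H_i=\pi_0+\dots+\pi_i,\qquad M=\min\{i:H_i>\tfrac12\},\qquad t_*=\sum_{i=0}^{M-1}\frac{kH_i}{b_i\pi_i}.$$
Thus $t_*$ is the mean time the walk needs to reach the median distance $M$ from $o$. Logarithms are natural.

**Theorem 1.** *Every distance-regular graph with $k\ge3$ satisfies*
$$\lambda t_*\ge\tfrac15\log D-3,\qquad \sum_{j=1}^D\frac{\lambda_1}{\lambda_j}\ge\tfrac15\log D-4. \tag{2}$$
*If also $D\ge3$ and the graph contains an induced $4$-cycle, then, for an absolute constant $C$,*
$$\lambda t_*\ge\tfrac12\log D-\log\log D-C. \tag{3}$$

For the hypercube, $\lambda_j=2j/D$ and $t_*\sim\frac14D\log D$. Hence the order $\log D$ in (2) and the constant $\frac12$ in (3) are optimal. We do not claim that $\frac15$ is optimal.

**Theorem 2.** *Consider either walk on a distance-regular graph. Let $\sigma^2$ be the variance of the time at which it first reaches distance $M$ from $o$, and put $w=\sigma+1/\lambda$. Then $\sigma^2\le2t_*/\lambda$, and for every $a\ge2$,*
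$$d(t)\ge1-3/a\qquad\text{if }0\le t\le t_*-aw,$$
$$d(t)\le a^{-2}+4e^{-a/4}\qquad\text{if }t\ge t_*+aw.$$

Let $t_{\rm mix}(\varepsilon)$ be the first time at which $d(t)\le\varepsilon$. Theorems 1 and 2 show that, uniformly over distance-regular graphs with $k\ge3$,
$$t_{\rm mix}(\varepsilon)=t_*\Bigl(1+O_\varepsilon\bigl((\log D)^{-1/2}\bigr)\Bigr)\qquad\text{as }D\to\infty .$$

**Theorem 3.** *For a sequence of distance-regular graphs, the following are equivalent.*

1. *The continuous-time walks have total variation cutoff.*
2. *The continuous-time walks have separation cutoff.*
3. *The diameters tend to infinity and only finitely many of the graphs are cycles.*

*In that case the total variation cutoff is at $t_*$ and the separation cutoff is at $t_{\rm sep}=\sum_{j=1}^D1/\lambda_j$. The discrete-time walks also have total variation cutoff at $t_*$. For fixed $\alpha\in(0,1)$, the lazy walks with holding probability $\alpha$ have total variation cutoff at $t_*/(1-\alpha)$.*

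### Method

Diaconis [8] proposed that cutoff is caused by high multiplicity of the second eigenvalue. For distance-regular graphs with $k\ge3$, Godsil [14] showed that this multiplicity exceeds $D/3$. High multiplicity immediately bounds the $L^2$ mixing time from below, but it gives no direct bound in total variation.

We bridge this gap with the key idea of Fill [13], which builds on the strong stationary duality of Diaconis and Fill [9]. Fill intertwines a birth-and-death chain with a pure-birth chain whose rates are its eigenvalues. Applied to a ball, this intertwining expresses the average of the first spherical eigenfunction over the ball as a product over the pure-birth stages. If $\lambda t_*$ were small, this product would be large on a well-chosen ball. That would force either a small multiplicity or a large jump of the eigenfunction across one edge, and we show that both are impossible.

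The deduction of Theorem 2 follows the hitting-time approach of [12] and of Basu, Hermon and Peres [2]. The positivity behind Fill's construction is a theorem of Micchelli and Willoughby [19], recently applied to a different question on distance-regular graphs in [15].

## 2. Preliminaries

We use the following standard facts [4, §4.1].

* The $b_i$ are nonincreasing, the $c_i$ are nondecreasing, and $c_i\le b_j$ whenever $i+j\le D$.
* The $(x,y)$ entry of any polynomial in $A$ depends only on $\operatorname{dist}(x,y)$.
* The distance of the walk from $o$ is a birth-and-death chain on $\{0,\dots,D\}$. Its kernel $P$ has up-probabilities $p_i=b_i/k$ and down-probabilities $q_i=c_i/k$, and it is reversible for $\pi$. The eigenvalues of $L=I-P$ are $\lambda_0,\dots,\lambda_D$.

The law of the walk is uniform on each sphere about $o$. So $d(t)$ and $\operatorname{sep}(t)$ can be computed in this *radial chain*, started at $0$. We write $\mu(f)=\sum_i\mu(i)f_i$, and $\|\cdot\|_2$ is the norm of $L^2(\pi)$.

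Define
$$\ell_i=\frac{H_i}{\pi_i}\quad(i\le D),\qquad h_i=\frac{\ell_i}{p_i}\quad(i<D),\qquad t_r=\sum_{i<r}h_i .$$
Then $t_*=t_M$. The ratios $\pi_{i-1}/\pi_i=c_i/b_{i-1}$ are nondecreasing, so $\ell_i=\sum_{j=0}^i\pi_{i-j}/\pi_i$ is nondecreasing. Hence $h_i$ is nondecreasing too, and $h_i\ge1$. Any two balls of radius $M$ intersect, so
$$D\le2M\le2t_*. \tag{4}$$

Regard $\mathbf t=(t_i)$ as a function on $\{0,\dots,D\}$. Reversibility gives
$$(L\mathbf t)_i=-p_ih_i+q_ih_{i-1}=-\frac{H_i-H_{i-1}}{\pi_i}=-1\qquad(i<D), \tag{5}$$
with $H_{-1}=h_{-1}=0$. Therefore the hitting time $T_r$ of $r$ has mean $t_r$, in both discrete and continuous time.

### The spherical embedding

Let $E$ be the orthogonal projection onto the $\lambda$-eigenspace of $I-A/k$, and let $m$ be its rank. Let $\Phi(x)$ be $\sqrt{n/m}$ times column $x$ of $E$. These are unit vectors in a space of dimension $m$, and
$$\langle\Phi(x),\Phi(y)\rangle=u_{\operatorname{dist}(x,y)}$$
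for a sequence $u$ satisfying
$$Lu=\lambda u,\quad u_0=1,\quad u_1=1-\lambda,\quad |u_i|\le1,\quad \pi(u)=0,\quad \pi(u^2)=1/m. \tag{6}$$
The last identity follows from $E^2=E$.

The sequence $u$ is strictly decreasing. To see this, write $\Delta f_i=f_i-f_{i+1}$ for $0\le i<D$. Then
$$\Delta(Lf)_i=(p_i+q_{i+1})\Delta f_i-q_i\Delta f_{i-1}-p_{i+1}\Delta f_{i+1}.$$
So $L$ acts on differences by an irreducible matrix with nonpositive off-diagonal entries and eigenvalues $\lambda_1,\dots,\lambda_D$. By Perron–Frobenius, all entries of $\Delta u$ have the same strict sign, and $\Delta u_0=\lambda>0$. In particular $\Phi$ is injective.

Adjacent vertices $y,z$ satisfy $\|\Phi(y)-\Phi(z)\|^2=2\lambda$. Taking the inner product with $\Phi(o)$ gives
$$(u_r-u_{r+1})^2\le2\lambda\qquad(r<D). \tag{7}$$

We include a proof of the form of Godsil's bound that we need.

**Lemma 4** (Godsil [14]). *If $k\ge3$, then $D<3m$.*

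*Proof.* Suppose $D\ge3m$, and let $x_0,\dots,x_D$ be a geodesic. Let $j$ be least such that $\Phi(x_0),\dots,\Phi(x_{j+1})$ are linearly dependent. Then $j+1\le m$, and there is a relation
$$\Phi(x_{j+1})=\sum_{i=0}^j\alpha_i\Phi(x_i).$$
All geodesics of length $j+1$ have the same Gram matrix, so this relation holds along each of them. Since $\Phi$ is injective, $x_0,\dots,x_j$ has only one geodesic extension. Thus $b_j=1$, and so $j\ge1$.

As $3j<D$, we get $b_i=c_i=1$ for $j\le i\le2j$. Let $z$ be a neighbour of $x_1$ other than $x_0$ and $x_2$. For $j\le i\le 2j$, the only neighbour of $x_1$ farther from $x_{i+1}$ is $x_0$, and the only closer one is $x_2$. Hence $\operatorname{dist}(z,x_{i+1})=\operatorname{dist}(x_1,x_{i+1})$.

It follows that $\Phi(z)-\Phi(x_1)$ is orthogonal to $\Phi(x_{j+1}),\dots,\Phi(x_{2j+1})$. Applying the relation repeatedly along the reversed geodesic shows that $\Phi(x_1)$ lies in the span of these vectors. So $0=\langle\Phi(z)-\Phi(x_1),\Phi(x_1)\rangle=-\lambda$, a contradiction. ∎

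## 3. Fill's intertwining on a ball

We quote two results about continuous-time birth-and-death chains.

**(A)** (Fill [13, Lemma 5.2], using [19].) Let $-L'$ generate an irreducible birth-and-death chain on $\{0,\dots,r\}$, and let $\gamma_1\ge\dots\ge\gamma_r$ be the nonzero eigenvalues of $L'$. Then $\prod_{l=1}^j(I-L'/\gamma_l)$ is a stochastic matrix for each $j\le r$. For $j=r$, each of its rows is the stationary law.

**(B)** (Karlin and McGregor [17]; see [13, Theorem 1.1].) For an irreducible birth-and-death chain with generator $-L$, the passage time from $0$ to $r$ is distributed as a sum of $r$ independent exponential variables. Their rates are the eigenvalues of the principal submatrix of $L$ indexed by $\{0,\dots,r-1\}$.

Fix $1\le r\le D$. Let $-L_r$ be the generator of the radial chain on $\{0,\dots,r\}$ with the jump from $r$ to $r+1$ suppressed. Its stationary law $\pi^{(r)}$ is $\pi$ conditioned on $\{0,\dots,r\}$, which corresponds to the uniform law on the ball of radius $r$. Let $\gamma_1\ge\dots\ge\gamma_r$ be the nonzero eigenvalues of $L_r$, and define
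$$\mu_j=\delta_0\prod_{l=1}^j(I-L_r/\gamma_l),\qquad0\le j\le r .$$
The $\gamma_j$ and $\mu_j$ depend on $r$. By (A), each $\mu_j$ is a probability vector and $\mu_r=\pi^{(r)}$. Since $L_r$ is tridiagonal, $\mu_j$ is supported on $\{0,\dots,j\}$.

Extend these vectors by zero. Rows $0,\dots,r-1$ of $L_r$ and $L$ agree, so Fill's intertwining relation holds for the *original* chain:
$$\mu_jL=\gamma_{j+1}(\mu_j-\mu_{j+1}),\qquad0\le j<r. \tag{8}$$

Let $Y$ be the pure-birth chain started at $0$ that jumps from $j$ to $j+1$ at rate $\gamma_{j+1}$. Let $\tau_r$ be the time at which it reaches $r$. Finally, put $U_r=\pi^{(r)}(u)$, with $U_0=1$.

**Lemma 5.** *We have*
$$U_r=\prod_{j=1}^r\Bigl(1-\frac\lambda{\gamma_j}\Bigr) \tag{9}$$
*and*
$$\delta_0e^{-tL}=\sum_{j<r}\mathbf P(Y_t=j)\,\mu_j+\int_0^t\pi^{(r)}e^{-(t-s)L}\,\mathbf P(\tau_r\in ds). \tag{10}$$
*Moreover, with $T_r$ taken in continuous time,*
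$$\mathbf E\tau_r=\sum_j\gamma_j^{-1}\le t_r,\qquad\operatorname{Var}\tau_r=\sum_j\gamma_j^{-2}\le\operatorname{Var}T_r. \tag{11}$$

*Proof.* Applying (8) to $u$ gives $\mu_{j+1}(u)=(1-\lambda/\gamma_{j+1})\mu_j(u)$. This proves (9).

Let $\rho_t$ denote the sum over $j<r$ in (10), and let $\varphi(t)=\gamma_r\mathbf P(Y_t=r-1)$ be the density of $\tau_r$. The forward equation for $Y$ and (8) give
$$\rho_t'=-\rho_tL-\varphi(t)\pi^{(r)},\qquad\rho_0=\delta_0.$$
Variation of constants gives (10).

Let $\beta_1\ge\dots\ge\beta_r$ be the rates in (B). They are the eigenvalues of $L_r$ with its last row and column removed. A diagonal conjugation makes $L_r$ symmetric, so Cauchy interlacing gives $\gamma_j\ge\beta_j$ for every $j$. Now (11) follows from (B). ∎

## 4. Proof of the inequalities (2)

Put
$$S=\lambda t_*,\qquad y_i=\lambda\ell_ih_i\quad(i<D).$$
The sequence $y_i$ is nondecreasing. The following discrete Hardy inequality controls the factors in (9).

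**Lemma 6.** *If $y_i\le\eta$ for all $i<r$, then every nonzero eigenvalue $\gamma$ of $L_r$ satisfies $\lambda/\gamma\le4\eta$.*

*Proof.* Let $f$ be a corresponding eigenfunction, so that $\sum_{i\le r}\pi_if_i=0$. Put $g=f-f_r$ and $V=\sum_{i\le r}\pi_ig_i^2$. Then $V\ge\sum_{i\le r}\pi_if_i^2>0$. Summation by parts and Cauchy–Schwarz give
$$V=\sum_{i<r}H_i(g_i^2-g_{i+1}^2)\le2\sum_{i<r}H_i\,g_i\,\Delta f_i\le2V^{1/2}\Bigl(\sum_{i<r}\frac{H_i^2}{\pi_i}(\Delta f_i)^2\Bigr)^{1/2}.$$
Since $H_i^2/\pi_i=(y_i/\lambda)\pi_ip_i$, we obtain
$$V\le\frac{4\eta}\lambda\sum_{i<r}\pi_ip_i(\Delta f_i)^2=\frac{4\eta\gamma}\lambda\sum_{i\le r}\pi_if_i^2\le\frac{4\eta\gamma}{\lambda}V.\qquad∎$$

We have two ways to bound $U_r$ from above. Cauchy–Schwarz and (6) give
$$H_rU_r^2\le1/m. \tag{12}$$
Summing $\pi_i(Lu)_i=\lambda\pi_iu_i$ over $i\le r<D$ gives $\pi_rp_r(u_r-u_{r+1})=\lambda H_rU_r$, that is,
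$$u_r-u_{r+1}=\lambda h_rU_r. \tag{13}$$

Let $r$ be the least index in $\{0,\dots,M-1\}$ with $y_r>0.21$. If there is none, let $r=M$. By Lemma 6, each ratio $\lambda/\gamma_j$ in (9) is at most $0.84$. On $[0,0.84]$ we have $1-x\ge e^{-2.2x}$, because the difference is concave and nonnegative at both endpoints. Hence (9) and (11) give
$$U_r^2\ge e^{-4.4\lambda t_r}. \tag{14}$$
This also holds when $r=0$.

**Case 1: $r=M$ or $\ell_r>21$.** For $r\le i<M$, monotonicity gives $\ell_{i+1}\ge\ell_i>21$ and $y_i>0.21$. Therefore
$$\log\frac{H_{i+1}}{H_i}\le\frac{\pi_{i+1}}{H_i}=\frac1{\ell_{i+1}-1}\le\frac{21}{20\,\ell_i}=\frac{21}{20}\cdot\frac{\lambda h_i}{y_i}\le5\lambda h_i .$$
Summing over $r\le i<M$ gives $H_r\ge\frac12e^{-5\lambda(t_*-t_r)}$. With (12) and (14), this yields $1/m\ge\frac12e^{-5S}$. By Lemma 4,
$$D<6e^{5S}.$$

**Case 2: $r<M$ and $\ell_r\le21$.** Here $\lambda h_r=y_r/\ell_r>10^{-2}$. By (7), (13) and (14),
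$$2\lambda\ge(\lambda h_rU_r)^2\ge10^{-4}e^{-4.4S}.$$
Using (4) and $S\le e^{0.6S}$, we get
$$D\le\frac{2S}\lambda\le4\cdot10^4\,Se^{4.4S}\le4\cdot10^4\,e^{5S}.$$

In both cases $S\ge\frac15\log D-3$. This is the first inequality in (2). The second follows from it and from the next lemma, which does not require $k\ge3$.

**Lemma 7.** *For $0\le r\le M$, in both discrete and continuous time,*
$$\operatorname{Var}T_r\le\sigma^2\le\frac{2t_*}\lambda,\qquad t_*-t_r\le\frac1{\lambda H_r}.$$
*Furthermore, $t_{\rm sep}\ge t_*-1/\lambda$.*

*Proof.* Suppose $f$ is supported on $\{0,\dots,M-1\}$. This set has mass at most $\frac12$, so $\pi(f)^2\le\frac12\pi(f^2)$. Hence
$$\pi(f\,Lf)\ge\lambda\operatorname{Var}_\pi f\ge\tfrac\lambda2\,\pi(f^2)\ge\lambda\,\pi(f)^2. \tag{15}$$
So the rates in (B) for $T_M$ are all at least $\lambda/2$, and $\sigma^2\le2t_*/\lambda$ in continuous time.

If $K$ is the discrete hitting time of $M$, the continuous one is a sum of $K$ independent mean-one exponentials, independent of $K$. Its variance is $\operatorname{Var}K+\mathbf EK$, so the bound holds in discrete time too. By the strong Markov property, $T_r$ and $T_M-T_r$ are independent, so $\operatorname{Var}T_r\le\sigma^2$.

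Now take $f_i=\max(t_*-t_i,0)$. By (5), $Lf=1$ on the support of $f$. Thus (15) gives $\pi(f)\ge\lambda\pi(f)^2$, so $\pi(f)\le1/\lambda$. Since $f$ is nonincreasing and nonnegative, $H_r(t_*-t_r)\le\pi(f)\le1/\lambda$.

Finally, apply (8) with $r=D$ to the function $\mathbf t$. By (5), $\mu_{j+1}(\mathbf t)-\mu_j(\mathbf t)=1/\gamma_{j+1}$. Summing over $j$ gives
$$t_{\rm sep}=\pi(\mathbf t)\ge t_*-\pi(f)\ge t_*-1/\lambda.\qquad∎$$

## 5. Proof of Theorem 2

The bound on $\sigma^2$ is part of Lemma 7.

### The lower bound

Let $r=\min\{i:H_i>1/a\}$. Then $r\le M$, and Lemma 7 gives $t_r>t_*-a/\lambda$. If $0\le t\le t_*-aw$, then $t<t_r-a\sigma$. In particular $r\ge1$, and Chebyshev's inequality gives
$$\mathbf P(T_r\le t)\le a^{-2}. \tag{16}$$
The ball of radius $r-1$ has uniform measure at most $1/a$. In the bipartite case it has measure at most $2/a$ under the uniform law on either colour class. Hence $d(t)\ge1-a^{-2}-2/a\ge1-3/a$.

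### The upper bound in continuous time

The usual $L^2$ estimate gives
$$\|\pi^{(M)}e^{-sL}-\pi\|_{\rm TV}\le\tfrac12e^{-\lambda s}(H_M^{-1}-1)^{1/2}\le\tfrac12e^{-\lambda s}.$$
Use (10) and (11) with $r=M$. For $t\ge t_*+a\sigma+a/\lambda$ we obtain
$$d(t)\le\mathbf P(\tau_M>t_*+a\sigma)+\tfrac12e^{-a}\le a^{-2}+\tfrac12e^{-a}.$$

### The upper bound in discrete time

Here we must also control eigenvalues near $-1$. We use the Schur-product argument that underlies the Krein conditions.

**Lemma 8.** *Every eigenvalue $\xi\ne\pm1$ of $A/k$ satisfies $\xi^2\le1-\lambda/2$. In particular $|\xi|\le e^{-\lambda/4}$.*

*Proof.* Let $m'$ be the multiplicity of $\xi$, and let $W$ be $n/m'$ times its spectral projection. Then $W_{xx}=1$, and $W_{xy}=\xi$ for adjacent $x,y$. If $m'=1$, then $W$ has rank one, which forces $\xi^2=1$. So $m'\ge2$.

The entrywise square $Z$ of $W$ is positive semidefinite. It has trace $n$, and its entries sum to $\operatorname{tr}W^2=n^2/m'$. Let $J$ be the all-ones matrix. Since $I-A/k-\lambda(I-J/n)$ is positive semidefinite,
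$$n(1-\xi^2)=\operatorname{tr}\bigl((I-A/k)Z\bigr)\ge\lambda\,(n-n/m')\ge\lambda n/2.\qquad∎$$

As in [2], we use Starr's maximal inequality [20]: for a kernel $P$ that is reversible for $\pi$,
$$\Bigl\|\sup_{j\ge0}|P^{2j}f|\Bigr\|_2\le2\|f\|_2 .$$

Let $\Pi$ be expectation under $\pi$ if $\Gamma$ is not bipartite. If $\Gamma$ is bipartite, let $\Pi$ be conditional expectation given the parity of the radial state. In both cases $\Pi$ is the orthogonal projection onto the eigenspaces of $P$ with eigenvalue of modulus one.

For $B\subseteq\{0,\dots,D\}$ put $g=\mathbf 1_B-\Pi\mathbf 1_B$. Then $|g|\le1$ and $\|g\|_2\le\frac12$, and $d(t)$ is the maximum of $|P^tg(0)|$ over all $B$.

Let $s=\lfloor a/\lambda\rfloor$ and $g^*=\sup_{j\ge s}|P^jg|$. Starr's inequality and Lemma 8 give
$$\|g^*\|_2^2\le4\|P^sg\|_2^2+4\|P^{s+1}g\|_2^2\le2e^{-\lambda s/2}.$$
Since $H_M>\frac12$, some $i\le M$ satisfies
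$$g^*(i)\le2e^{-\lambda s/4}\le4e^{-a/4},$$
where we used $\lambda s\ge a-2$. The radial chain visits $i$ no later than $M$. For $t\ge t_*+aw$, the strong Markov property at $T_i$ and Chebyshev's inequality therefore give
$$|P^tg(0)|\le\mathbf P(T_M>t-s)+g^*(i)\le a^{-2}+4e^{-a/4}.$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Take $r=D$ in (10). The integral equals $\mathbf P(\tau_D\le t)\,\pi$. The vectors $\mu_j$ with $j<D$ are nonnegative and vanish at $D$. We recover the known identity [10, 13]
$$\operatorname{sep}(t)=\mathbf P(\tau_D>t),\qquad\text{where }\ \mathbf E\tau_D=t_{\rm sep},\quad\operatorname{Var}\tau_D\le t_{\rm sep}/\lambda. \tag{17}$$

**Suppose condition 3 holds.** Then eventually $k\ge3$, and (2) shows that $\lambda t_*\to\infty$ and $\lambda t_{\rm sep}\to\infty$. Separation cutoff at $t_{\rm sep}$ follows from (17) and Chebyshev's inequality. Also
$$\frac w{t_*}\le\sqrt{\frac2{\lambda t_*}}+\frac1{\lambda t_*}\longrightarrow0.$$
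So Theorem 2 gives total variation cutoff at $t_*$ in continuous and in discrete time.

The lazy walk at time $t$ is the discrete walk at an independent time $K\sim\mathrm{Bin}(t,1-\alpha)$. Choose $a\to\infty$ with $aw=o(t_*)$. By (4), $t_*\to\infty$. Hence $K/t_*\to1\pm\varepsilon$ in probability when $t\sim(1\pm\varepsilon)t_*/(1-\alpha)$.

With the minus sign, (16) shows that with probability tending to one the walk lies in a ball of uniform measure at most $1/a$. So its distance from the uniform law tends to one. With the plus sign, convexity bounds that distance by
$$\mathbf E\,d(K)+\bigl|\mathbf P(K\text{ even})-\tfrac12\bigr|=\mathbf E\,d(K)+\tfrac12|2\alpha-1|^t,$$
where $d$ refers to the discrete walk. This tends to zero by Theorem 2.

**Suppose condition 3 fails.** Then some subsequence has bounded diameter or consists of cycles. In either case $\lambda t_{\rm sep}\le C_0$ along that subsequence, for a constant $C_0$. Indeed, $\lambda t_{\rm sep}\le D$ always. For a cycle, $\lambda_j=1-\cos(2\pi j/n)$, so $\lambda_1/\lambda_j=O(j^{-2})$ uniformly in $n$.

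Testing against $u$, and using (6), (17) and Markov's inequality, we have in continuous time
$$\tfrac12e^{-\lambda t}\le d(t)\le\operatorname{sep}(t)\le\frac{C_0}{\lambda t}.$$
Suppose there were cutoff at $t^{(N)}$ in either distance. The upper bound would force $\lambda t^{(N)}$ to stay bounded along the subsequence. The lower bound would then keep the distance at time $\frac32t^{(N)}$ away from zero, a contradiction. ∎

## 7. The sharp constant: proof of (3)

We use Terwilliger's diameter bound ([21]; see [4, §5.2]): a distance-regular graph containing an induced $4$-cycle satisfies $D\le2k/(a_1+2)$. Since $b_1=k-a_1-1$, for $D\ge3$ this implies
$$\frac{a_1+2}{b_1}\le\frac2{D-2}. \tag{18}$$
We replace (7) by a bound on the mean square increment of $u$.

**Lemma 9.** *If $D\ge2$ and $r<D$, then*
$$p_r(u_r-u_{r+1})^2\le\lambda^2+\lambda\,\frac{a_1+2}{b_1}.$$

*Proof.* Fix a vertex $x$ at distance $r$ from $o$. For each neighbour $z$ of $x$, put $v_z=\Phi(z)-u_1\Phi(x)$. The eigenvalue equation gives $\sum_zv_z=0$. So the Gram matrix $G$ of these $k$ vectors annihilates constant vectors. Its entries are $u_{\operatorname{dist}(z,z')}-u_1^2$.

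Because $u$ is decreasing, the symmetric $k\times k$ matrix $G+(u_1^2-u_2)J$ has nonnegative entries. All its row sums equal $k(u_1^2-u_2)$, so this number is its operator norm. It agrees with $G$ on vectors orthogonal to the constants. Hence $\|G\|\le k(u_1^2-u_2)$.

Now $u_{\operatorname{dist}(o,z)}-u_r=\langle\Phi(o),v_z\rangle-\lambda u_r$. Squaring and averaging over $z$ gives
$$p_r(u_r-u_{r+1})^2\le\lambda^2u_r^2+\frac1k\sum_z\langle\Phi(o),v_z\rangle^2\le\lambda^2+u_1^2-u_2 .$$
Finally, the eigenvalue equation $ku_1^2=1+a_1u_1+b_1u_2$ gives
$$b_1(u_1^2-u_2)=(1-u_1)\bigl(1+(a_1+1)u_1\bigr)\le\lambda(a_1+2).\qquad∎$$

To prove (3), we may assume that $\log D\ge8$, by enlarging $C$. We may also assume that $S\le\log D$, since otherwise there is nothing to prove.

Put $\eta=1/\log D$. Let $r$ be the least index below $M$ with $y_r>\eta$, or let $r=M$ if there is none. By Lemma 6, (9), (11) and the inequality $1-x\ge e^{-x/(1-x)}$ for $0\le x<1$,
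$$U_r\ge e^{-S/(1-4\eta)}\ge e^{-S-8\eta S}\ge e^{-S-8}.$$

If $r=M$, then (12) and Lemma 4 give $U_r^2\le6/D$.

If $r<M$, then (13) gives $p_r(u_r-u_{r+1})^2=\lambda y_rU_r^2$. Lemma 9, (18) and (4) then yield
$$\eta\,U_r^2\le\lambda+\frac2{D-2}\le\frac{2\log D}D+\frac2{D-2}.$$

In both cases $e^{-2S}=O\bigl((\log D)^2/D\bigr)$ with an absolute implied constant. This is (3), and the proof of Theorem 1 is complete. ∎

**Remark.** The $L^p$ mixing times dominate the total variation mixing time. So Theorems 1 and 2, together with the criterion of Chen and Saloff-Coste [5], also give continuous-time $L^p$ cutoff for every $1<p\le\infty$ under condition 3 of Theorem 3.
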